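\documentclass[preprint,1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of Global Existence for a One Dimensional Nonlinear Peridynamic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbay, Erkip and Muslu proved that the Cauchy problem for an infinite peridynamic bar has a global solution when
the potential is nonnegative and the force is of degree at most three. A short self-contained proof of their theorem
is given. One application of the Cauchy--Schwarz inequality, at a fixed point of the bar, shows that the solution
exists for a time that depends on the data only through the conserved energy. The same estimate is then used to
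remove the restriction on the degree.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{intro}

The subject of this note is the nonlocal equation
\begin{equation}
    u_{tt}(x,t)=\int_{\R}\alpha(y-x)\,w(u(y,t)-u(x,t))\,dy,\qquad x\in\R,\quad t>0, \label{eq}
\end{equation}
together with the initial conditions
\begin{equation}
    u(x,0)=\varphi(x),\qquad u_t(x,0)=\psi(x). \label{data}
\end{equation}
Our standing assumptions are that $\varphi,\psi\in L^1(\R)\cap L^\infty(\R)$, that
$\alpha\in L^1(\R)\cap L^\infty(\R)$ is even and nonnegative, and that $w\in C^1(\R)$ is odd, with potential
$W(\eta)=\int_0^\eta w(\rho)\,d\rho\ge0$. Erbay, Erkip and Muslu \cite[Theorem 4.4]{eem} proved that
(\ref{eq})--(\ref{data}) has a global solution if
\begin{equation}
    |w(\eta)|^q\le C\,W(\eta)\qquad\mbox{for all }\eta\in\R \label{growth}
\end{equation}
with some $C>0$ and $q\ge4/3$. For $w(\eta)=|\eta|^{\nu-1}\eta$ this means $\nu\le3$. We give a simpler proof of
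their theorem, and then show that any $q>1$ is enough.

Equation (\ref{eq}) comes from Silling's peridynamic theory \cite{silling}, in which stresses are replaced by forces
between pairs of material points. The unknown $u$ is the displacement of an infinite bar, $\alpha$ weights each bond
according to its length, and $w$ is the response of a bond to elongation. Emmrich and Puhst \cite{ep1} obtained
global well-posedness for peridynamic models with a globally Lipschitz force. For superlinear forces with singular
kernels, global weak solutions are constructed in \cite{ep2,cdmv}; see \cite{ep3} for a survey. On a lattice, a
nonnegative potential gives global existence at once, because the energy bounds every single velocity
(see, e.g., \cite{tz}). For (\ref{eq}) the energy bounds $u_t$ only in $L^2$, and the difficulty is to keep $u$
bounded.

The only earlier proof of the theorem known to us is that of \cite{eem}. It combines a local existence theorem, an
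$L^\infty$ continuation criterion, an energy identity, and a nonlinear integral inequality for the supremum of the
energy density $e$. That inequality is obtained by interpolation and H\"older's inequality with exponents adapted to
$q$, and is solved by Gronwall's lemma.

We take from \cite{eem} the density $e$ and the formula (\ref{et}) for its time derivative, which we rederive;
local energy estimates are also a standard tool for infinite lattices \cite{lll,bm}. The new step is the way this
formula is used. For a Lipschitz force, it yields both the conservation of energy and a bound for the time derivative
of $\sqrt{1+e}$ at each fixed $x$, a bound that does not involve $e$. If the potential is cut off at amplitude $r$,
this bound is $O(r)$. Hence the displacement stays below $r$ for a time that depends only on the energy, and the
theorem follows. No continuation criterion, interpolation or integral inequality is needed. Cutting off a
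nonlinearity, and iterating a time step fixed by a conserved quantity, are classical devices for semilinear wave
equations. The only existence result we quote is Picard's theorem.

Section 2 contains the estimate for Lipschitz forces. The theorem of \cite{eem} is deduced in Section 3.1, which
completes the short proof. Section 3.2 gives the extension to $q>1$, which to our knowledge is new.

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $\delta u=u(y,t)-u(x,t)$. The case $\alpha=0$ is trivial.
Otherwise we replace $(\alpha,w)$ by $(\alpha/\|\alpha\|_1,\|\alpha\|_1w)$, which preserves (\ref{eq}) and changes
only the constant in (\ref{growth}). Thus we assume from now on that $\int_\R\alpha=1$. Let $X$ be the Banach space of
bounded integrable Borel functions on $\R$, with norm $\|u\|_\infty+\|u\|_1$. In $X$ we do not identify functions that
agree almost everywhere, and $\|u\|_\infty$ is the true supremum, so that (\ref{eq}) can be read at every $x$. We fix
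representatives of $\alpha,\varphi,\psi$ in $X$. On passing to equivalence classes, a solution with values in $X$
becomes one with values in $L^1(\R)\cap L^\infty(\R)$.

\section{The Lipschitz Case}
\label{sec:2}

Picard's theorem \cite[Theorem 7.3]{brezis} states that if $F$ is a globally Lipschitz map of a Banach space into
itself, then $U'=F(U)$ has, for each initial value, exactly one $C^1$ solution on $[0,\infty)$, and hence on each
$[0,T]$.

Suppose that $w$ has a global Lipschitz constant $\ell$, and denote the right-hand side of (\ref{eq}) by $Ku$. Then
$K0=0$ and
\[
    |Ku-Kv|\le\ell\,\bigl(\alpha*|u-v|+|u-v|\bigr).
\]
So $K$ is globally Lipschitz both on $X$ and on $L^1(\R)\cap L^\infty(\R)$. Applying Picard's theorem to $U=(u,u_t)$,
we obtain a solution $u\in C^2([0,\infty),X)$ of (\ref{eq})--(\ref{data}), and uniqueness in both spaces.

The energy density and the energy are
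\begin{align*}
    e(x,t)&=\frac12u_t(x,t)^2+\int_\R\alpha(y-x)W(\delta u)\,dy,\\
    E(t)&=\frac12\|u_t(t)\|_2^2+\frac12\int_{\R^2}\alpha(y-x)W(\delta u)\,dy\,dx.
\end{align*}
Both are finite, since $W(\delta u)\le M(|u(x,t)|+|u(y,t)|)$, where $M$ is a bound for $|w|$ on the range of
$\delta u$. We associate with the data the two constants
\[
    \kappa=\bigl(2\|\alpha\|_\infty E(0)\bigr)^{1/2},\qquad V=\sup_{x\in\R}\,\bigl(2+2e(x,0)\bigr)^{1/2}.
\]

\begin{lemma}\label{lem}
    Assume that $w$ is globally Lipschitz and that $|w|\le\Lambda(1+W)^{1/2}$ on $\R$. Then $E(t)$ is constant, and for
    all $x\in\R$ and $t\ge0$
    \begin{equation}
        |u_t(x,t)|\le\bigl(2+2e(x,t)\bigr)^{1/2}\le V+\kappa\Lambda t. \label{main}
    \end{equation}
\end{lemma}
\begin{proof}
    When we differentiate $e$ and use (\ref{eq}), the terms containing $u_t(x,t)$ cancel, leaving
    \begin{equation}
        e_t(x,t)=\int_\R\alpha(y-x)\,w(\delta u)\,u_t(y,t)\,dy. \label{et}
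    \end{equation}
    On bounded time intervals $w(\delta u)$ is bounded and $u_t$ is bounded in $X$, which justifies this
    differentiation and the following use of Fubini's theorem. As $\alpha$ is even and $w$ is odd,
    $\int_\R\alpha(y-x)w(\delta u)\,dx=-u_{tt}(y,t)$. Integrating (\ref{et}) in $x$ and $t$ therefore shows that
    $\int_\R e\,dx+\frac12\|u_t\|_2^2=2E$ is constant. Since $W\ge0$, it follows that
    \begin{equation}
        \int_\R\alpha(y-x)\,u_t(y,t)^2\,dy\le\|\alpha\|_\infty\|u_t(t)\|_2^2\le\kappa^2. \label{kappa}
    \end{equation}
    Now the Cauchy--Schwarz inequality in (\ref{et}) gives
    \[
        |e_t(x,t)|\le\kappa\Bigl(\int_\R\alpha(y-x)\,w(\delta u)^2\,dy\Bigr)^{1/2}
        \le\kappa\Lambda\bigl(1+e(x,t)\bigr)^{1/2}.
    \]
    Thus $\partial_t(2+2e)^{1/2}\le\kappa\Lambda$, which proves the second inequality in (\ref{main}). The first is
    clear from the definition of $e$.
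\end{proof}

\section{Global Existence}
\label{sec:3}

To apply Lemma \ref{lem} to a general $w$, we cut off the potential. Fix a smooth odd function $\theta$ such that
$\theta(s)=s$ for $|s|\le2$, $|\theta|\le3$, $|\theta'|\le1$, and $\theta'$ has compact support. For $r>0$ put
\[
    \theta_r(\eta)=r\,\theta(\eta/r),\qquad W_r=W\circ\theta_r\ge0,\qquad w_r=W_r'=(w\circ\theta_r)\,\theta_r'.
\]
The force $w_r$ is odd, of class $C^1$ and compactly supported. It satisfies the hypotheses of Lemma \ref{lem} with
the constant
\[
    \Lambda_r=\max_{|\eta|\le3r}\frac{|w(\eta)|}{(1+W(\eta))^{1/2}}.
\]
Let $u^r$ be the global solution with force $w_r$ and data $\varphi,\psi$. Since $W_r=W$ and $w_r=w$ on $[-2r,2r]$, we
have the following.
\begin{itemize}
    \item[(i)] For $r\ge\|\varphi\|_\infty$, the constants $\kappa$ and $V$ are those of the original problem. In
    particular, they do not depend on $r$.
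    \item[(ii)] If $|u^r|\le r$ on $\R\times[0,T]$, then $u^r$ solves the original problem on $[0,T]$ and conserves
    its energy.
    \item[(iii)] Solutions of the original problem are unique, because any two of them on $[0,T]$ solve the same
    cut-off problem when $r$ is large.
\end{itemize}

\subsection{Nonlinearities of Degree at Most Three}
\label{sec:31}

\begin{theorem}[Erbay, Erkip and Muslu \cite{eem}]\label{cubic}
    Let $\alpha\in L^1(\R)\cap L^\infty(\R)$ be even and nonnegative, and let $w\in C^1(\R)$ be odd with $W\ge0$.
    Suppose that (\ref{growth}) holds with some $q\ge4/3$. Then for all $\varphi,\psi\in L^1(\R)\cap L^\infty(\R)$
    the problem (\ref{eq})--(\ref{data}) has a unique solution in $C^2([0,\infty),L^1(\R)\cap L^\infty(\R))$.
\end{theorem}
\begin{proof}
    By (\ref{growth}), $|w|\le b(1+W)^{3/4}$ with $b=C^{1/q}$. So the function $G=(1+W)^{1/4}$ has $|G'|\le b/4$ and
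    $G(0)=1$, and
    \[
        \frac{|w(\eta)|}{(1+W(\eta))^{1/2}}\le b\,G(\eta)\le b\Bigl(1+\frac b4|\eta|\Bigr).
    \]
    Hence, with $c=b(1+b)$,
    \begin{equation}
        \Lambda_r\le cr\qquad\mbox{for }r\ge1. \label{linear}
    \end{equation}
    Choose $\tau=(1+c\kappa)^{-1/2}$ and $r=1+2(\|\varphi\|_\infty+V\tau)$. Integrating (\ref{main}), we find for
    $0\le t\le\tau$ that
    \[
        |u^r(x,t)|\le\|\varphi\|_\infty+V\tau+\frac12\,c\kappa\tau^2\,r\le\frac r2+\frac r2=r.
    \]
    By (ii), $u^r$ solves (\ref{eq})--(\ref{data}) on $[0,\tau]$ and conserves the energy. But $\tau$ depends on the
    data only through the energy. We can therefore restart at $\tau,2\tau,\dots$ with the same step. At the junctions
    $u$, $u_t$ and $u_{tt}=Ku$ agree, so the pieces form a solution in $C^2([0,\infty),X)$. It is unique by (iii).
\end{proof}

\begin{remark}
    For $w(\eta)=|\eta|^{\nu-1}\eta$ with $\nu\ge1$, the constant $\Lambda_r$ grows like $r^{(\nu-1)/2}$. This is why
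    the argument above stops at $\nu=3$.
\end{remark}

\subsection{Nonlinearities of Arbitrary Degree}
\label{sec:32}

So far we have used only the kinetic part of $e$. The potential part acts as a barrier: to reach the displacement $r$,
a point of the bar needs an energy density of order $W(r)$. For suitable $r$ this is more than (\ref{main}) allows.
As $W$ need not be monotone or grow regularly, we select $r$ by maximizing a weighted quotient, in the manner of the
P\'olya peaks of function theory.

\begin{theorem}\label{all}
    Theorem \ref{cubic} remains true if (\ref{growth}) holds with some $q>1$.
\end{theorem}
\begin{proof}
    Choose $p\ge2$ with $1/q\le1-1/p$, so that $|w|\le b(1+W)^{1-1/p}$ with $b=C^{1/q}$. The even function
    $G=(1+W)^{1/p}\ge1$ satisfies
    \[
        |G'|\le b,\qquad |w|\,(1+W)^{-1/2}\le b\,G^{p/2-1}.
    \]
    If $G$ is bounded, then (\ref{linear}) holds for some $c$ and the previous proof applies. Suppose that $G$ is
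    unbounded.

    For $\varepsilon>0$ let $r=r(\varepsilon)\ge0$ be a maximum point of $G(\eta)/(1+\varepsilon\eta^2)$; one exists
    because $G$ grows at most linearly. Since $G(r)\ge G(\eta)/(1+\varepsilon\eta^2)$ for every $\eta$, we have
    $G(r)\to\infty$, and so $r\to\infty$, as $\varepsilon\to0$. Take $\varepsilon$ so small that
    $r>\|\varphi\|_\infty$. For $|\eta|\le3r$, maximality gives
    \[
        G(\eta)\le\frac{1+9\varepsilon r^2}{1+\varepsilon r^2}\,G(r)\le9\,G(r),
    \]
    whence $\Lambda_r\le b\,(9G(r))^{p/2-1}$. Fix $T>0$, and let $u=u^r$, with energy density $e$. By (\ref{main}) and
    (i),
    \begin{equation}
        1+e(x,t)\le C_T\,G(r)^{p-2}\qquad\mbox{on }\R\times[0,T], \label{upper}
    \end{equation}
    where $C_T$ does not depend on $\varepsilon$.

    Suppose that $|u(x,t)|=r$ at some point of $\R\times[0,T]$. The function $G_r=G\circ\theta_r=(1+W_r)^{1/p}$ is
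    even and has Lipschitz constant $b$, so for every $y$
    \[
        G(r)=G_r(-u(x,t))\le G_r(\delta u)+b\,|u(y,t)|.
    \]
    We integrate this against the probability measure $\alpha(y-x)\,dy$. By Jensen's inequality, the integral of
    $G_r(\delta u)$ is at most $(1+e(x,t))^{1/p}$. By (\ref{kappa}), the integral of $|u_t(y,s)|$ is at most $\kappa$
    for each $s$, so that of $|u(y,t)|$ is at most $\|\varphi\|_\infty+\kappa T$. Together with (\ref{upper}), this
    gives
    \[
        G(r)\le C_T^{1/p}\,G(r)^{1-2/p}+b\,(\|\varphi\|_\infty+\kappa T),
    \]
    which is false for small $\varepsilon$, since $G(r)\to\infty$.

    For such $\varepsilon$, the continuous function $t\mapsto|u(x,t)|$ starts below $r$ and never equals $r$ on
    $[0,T]$, for any $x$. By (ii), $u$ solves (\ref{eq})--(\ref{data}) on $[0,T]$. As $T$ is arbitrary, (iii) completes
    the proof.
\end{proof}

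\begin{remark}
    Theorem \ref{all} covers $w(\eta)=|\eta|^{\nu-1}\eta$ for every $\nu\ge1$, with $q=(\nu+1)/\nu$. Moreover, both
    proofs use (\ref{growth}) only through the weaker inequality $|w|\le b(1+W)^{1/q}$. Global existence therefore
    holds for every odd polynomial $w$ with $W\ge0$. An example is $w(\eta)=\eta+\eta^3$, which satisfies
    (\ref{growth}) for no $q$.
\end{remark}

\end{document}
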